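\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{epigraph}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\defi}{\mathfrak D}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Secant lines and deficiency]{Secant lines and the Smith--Thom deficiency of Hilbert squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{real algebraic varieties, Smith--Thom maximality, Hilbert square, complete intersections}
\subjclass[2020]{Primary: 14P25; Secondary: 14C05, 55N91}

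\begin{abstract}
We give a short proof of the formula of Kharlamov and R\u asdeaconu for the Smith--Thom deficiency of the Hilbert square of a maximal real complete intersection. Their Mayer--Vietoris computations are replaced by one observation about the map that sends a pair of points to its secant line. The argument does not use maximality, and so it gives the deficiency for every real nonsingular complete intersection. We also give a direct proof of their theorem that a variety of dimension at least two with maximal Hilbert square is maximal.
\end{abstract}

\maketitle

\setlength\epigraphwidth{.56\textwidth}
\epigraph{Je n'ai fait celle-ci plus longue que parce que je n'ai pas eu le loisir de la faire plus courte.}{Blaise Pascal, Les Provinciales.}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

By Smith's inequality, the total $\FF_2$-Betti number $\beta_*$ of the real locus of a real algebraic variety $X$ never exceeds that of its complex locus. The gap
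$$
\defi(X)=\beta_*(X(\CC))-\beta_*(X(\RR))
$$
is the \emph{Smith--Thom deficiency}, and $X$ is \emph{maximal} when $\defi(X)=0$.

Kharlamov and R\u asdeaconu discovered that the Hilbert square $X^{[2]}$ of a maximal surface often fails to be maximal \cite{KR-surfaces}. In \cite[Theorems 1.1 and 1.2]{KR} they proved the following two results in arbitrary dimension.

\begin{thm}\label{converse}
A real nonsingular projective variety of dimension $n\ge2$ whose Hilbert square is maximal is itself maximal.
\end{thm}

\begin{thm}\label{main}
If $X\subset\PP^N$ is a maximal real nonsingular complete intersection of dimension $n\ge2$, then
$$
\defi(X^{[2]})=4\Bigg(\sum_{l=1}^{[n/2]}\sum_{i=0}^{l-1}\beta_i(X(\RR))-d(n)\Bigg).
$$
Here $d(n)=1+2+\dots+[n/2]$, that is, $\frac{n(n+2)}8$ if $n$ is even and $\frac{n^2-1}8$ if $n$ is odd.
\end{thm}

The purpose of this note is to give simpler proofs of both. We obtain Theorem \ref{main} as the case $\defi(X)=0$ of a more general formula, which appears to be new.

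\begin{thm}\label{general}
For every real nonsingular complete intersection $X\subset\PP^N$ of dimension $n\ge1$, with or without real points,
\begin{align*}
\defi(X^{[2]})={}&4\sum_{l=1}^{[n/2]}\sum_{i=0}^{l-1}\big(\beta_i(X(\RR))-1\big)\\
&+\left(\frac{\beta_*(X(\CC))+\beta_*(X(\RR))}2+2\Big[\frac n2\Big]-1\right)\defi(X).
\end{align*}
\end{thm}

The proof determines each Betti number of $X^{[2]}(\RR)$; see Proposition \ref{betti}. We also recover the maximality criterion \cite[Corollary 1.3]{KR}.

\begin{cor}\label{criterion}
For a real nonsingular complete intersection $X\subset\PP^N$ of dimension $n\ge2$, the Hilbert square is maximal exactly when $\defi(X)=0$ and $\beta_i(X(\RR))=1$ for $0\le i<[n/2]$.
\end{cor}

The idea is as follows. Let $U\subset X^{[2]}(\RR)$ be the open set of pairs of conjugate non-real points. By the Lefschetz hyperplane theorem, its cohomology in degrees below $n$ is pulled back from the Grassmannian of real lines by the secant map. The secant map is defined on the whole of $X^{[2]}(\RR)$, so these classes extend. Hence the exact sequence of the pair $(X^{[2]}(\RR),U)$ splits into short exact sequences in degrees below $n$, and there is no rank to compute.

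We take from \cite{KR-surfaces,KR} the decomposition of $X^{[2]}(\RR)$ and the use of Poincar\'e duality and the Euler characteristic to reduce to degrees below $n$. For maximal $X$, the extension property is equivalent to an inclusion established in the proof of \cite[Proposition 5.2]{KR}. There it is derived from an explicit basis of $H^{<n}(U)$, built from Hilbert squares of linear sections. The independence of that basis rests on a formula involving Steenrod squares and on a non-vanishing lemma of Kharlamov. The Mayer--Vietoris ranks then require Totaro's basis for the cohomology of a configuration space, together with its restriction to the boundary. None of this enters our proof of Theorem \ref{general}. Besides textbook topology we use one result, also used in \cite{KR}: Totaro's theorem on the absence of $2$-torsion in the cohomology of the \emph{complex} Hilbert square.

The proof of Theorem \ref{converse} in \cite{KR} first shows that $X(\RR)\neq\emptyset$, by estimating Betti numbers, and then maps the blowup of $X$ at a real point to $X^{[2]}$. We keep their use of equivariant cohomology, but treat the universal family as a correspondence, in the spirit of Fu \cite{Fu}. Neither a real point nor an estimate is then needed.

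The Mayer--Vietoris method has since been developed further. It gives lower bounds for $\defi(X^{[2]})$ when $X$ is maximal without $2$-torsion \cite{KR-bounds}, and an exact value when $X$ is Kalinin effective and Galois maximal without odd cohomology \cite{KR-eff}. Higher Hilbert schemes of surfaces are studied in \cite{BFGK}. No result of \cite{BFGK,KR-surfaces,KR,KR-eff,KR-bounds} is used in the proofs below.

\subsection*{Notations and conventions}
\begin{itemize}
\item[1)] Varieties are geometrically connected. We write $X$ for $X(\CC)$, $c$ for complex conjugation, $n$ for the complex dimension, and $F=X(\RR)$. Thus $F$ is a closed $n$-manifold, possibly empty or disconnected.
\item[2)] Coefficients are in $\FF_2$ unless indicated. We put
$$
\beta_*=\beta_*(X),\qquad f_i=\beta_i(F),\qquad f_*=\beta_*(F),\qquad P(t)=\sum_i f_it^i .
$$
\item[3)] The exchange of factors of a Cartesian square is denoted by $\tau$, the diagonal by $\Delta$, and $F^{(2)}=(F\times F)/\tau$.
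\end{itemize}

\section{Preliminaries}

\subsection{Equivariant cohomology}\label{equivariant}

Let $G=\ZZ/2$. For a $G$-space $Y$, the ring $H^*_G(Y)=H^*(Y\times_GS^\infty)$ is an algebra over $H^*_G(\mathrm{pt})=\FF_2[u]$, where $\deg u=1$. It equals $H^*(Y/G)$ if the action is free and $H^*(Y)[u]$ if the action is trivial. A class in $H^*(Y)$ \emph{lifts} if it is in the image of $H^*_G(Y)\to H^*(Y)$.

We use three standard facts about a closed manifold $Y$ with a smooth involution. For the first two, see \cite[Chapter VII, \S1]{Bredon}.
\begin{itemize}
\item[(E1)] $H^*_G(Y,Y^G)=H^*(Y/G,Y^G)$. This space is finite-dimensional, so the kernel of the restriction $H^*_G(Y)\to H^*(Y^G)[u]$ is exactly the $\FF_2[u]$-torsion of $H^*_G(Y)$.
\item[(E2)] $\beta_*(Y^G)=\beta_*(Y)$ if and only if every class in $H^*(Y)$ lifts. In that case $H^*_G(Y)$ is free over $\FF_2[u]$.
\item[(E3)] Classes that lift are stable under cup products, and under pull-back and Gysin push-forward by smooth equivariant maps $Y\to Y'$ of closed manifolds.
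\end{itemize}
For the push-forward in (E3), use the Gysin map of $Y\times_GS^m\to Y'\times_GS^m$ with $m$ large; it commutes with restriction to a fibre over $\RR\PP^m$.

\subsection{Symmetric squares}

The next formula is classical (cf.\ \cite{Milgram}). We derive it from Steenrod's description of $H^*_G(F\times F)$ \cite[Chapters VII and VIII]{SE}.

\begin{lem}\label{sym}
The Poincar\'e polynomial of the pair $(F^{(2)},\Delta)$ is
$$
\frac{P(t)^2-P(t^2)}2+t\,\frac{P(t)-P(t^2)}{1-t}.
$$
\end{lem}

\begin{proof}
Let $G$ act on $F\times F$ by $\tau$, and let $C$ be a finite cellular cochain complex of $F$. The module $H^*_G(F\times F)$ is the cohomology of $(C\otimes C)[u]$ with differential $d+(1+\tau)u$. As $C$ is the direct sum of $H^*(F)$ and an acyclic complex, we may replace $C$ by $H^*(F)$.

Choose a homogeneous basis $(x_i)$ of $H^*(F)$. Each $x_i\otimes x_i$ generates a free summand of $H^*_G(F\times F)$, and each pair $i<j$ contributes the single class $x_i\otimes x_j+x_j\otimes x_i$, which is killed by $u$. So the torsion has Poincar\'e series $\frac12(P(t)^2-P(t^2))$, and the free part has series $P(t^2)/(1-t)$.

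By (E1), the restriction $H^*_G(F\times F)\to H^*(\Delta)[u]$ has the torsion as its kernel. Its cokernel therefore has series $(P(t)-P(t^2))/(1-t)$. The group $H^k(F^{(2)},\Delta)=H^k_G(F\times F,\Delta)$ is an extension of the kernel in degree $k$ by the cokernel in degree $k-1$.
\end{proof}

\subsection{The Lefschetz theorem}

Let $X\subset\PP^N$ be a real nonsingular complete intersection. The Lefschetz hyperplane theorem states that $H_k(\PP^N,X;\ZZ)=0$ for $k\le n$. With Poincar\'e duality, this shows that $H^*(X;\ZZ)$ is torsion-free and agrees additively with $H^*(\PP^n;\ZZ)$ outside degree $n$. Hence
\begin{equation}\label{chiX}
\chi(X)=\beta_*\quad(n\text{ even}),\qquad \chi(X)=2(n+1)-\beta_*\quad(n\text{ odd}).
\end{equation}
Let $G$ act by $c$. The Serre spectral sequence gives $H^k_G(\PP^N,X)=0$ for $k\le n$, so
\begin{equation}\label{lef}
H^k_G(\PP^N)\xrightarrow{\ \cong\ }H^k_G(X)\qquad\text{for }k<n.
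\end{equation}
Let $h\in H^2_G(\PP^N)$ be the equivariant class of a hyperplane defined over $\RR$. By the Leray--Hirsch theorem, the monomials $h^iu^j$ with $2i+j=k$ form a basis of the groups in \eqref{lef}.

\subsection{A non-vanishing result}

The following lemma goes back to Kharlamov; see \cite[Lemma 2.6]{KR}. We need it only for Corollary \ref{criterion}.

\begin{lem}\label{nonzero}
If the complete intersection $X$ is maximal, then $f_i\ge1$ for $0\le 2i<n$.
\end{lem}

\begin{proof}
The class $h$ vanishes at a real point outside the hyperplane. So its restriction to $H^*_G(\PP^N(\RR))=\FF_2[v,u]/(v^{N+1})$ is divisible by the generator $v$ of $H^1(\PP^N(\RR))$. By \eqref{lef}, $h^i\ne0$ in $H^*_G(X)$, and this ring injects into $H^*(F)[u]$ by (E1) and (E2). Hence $v^i|_F\ne0$.
\end{proof}

\section{Hilbert squares over the reals}

\subsection{The complex locus}\label{complex}

Let $X$ be a real nonsingular projective variety and $\sigma:Z\to X\times X$ the blowup of the diagonal. The involution $\tau$ lifts to $Z$, with quotient map $q:Z\to X^{[2]}$. All these maps are defined over $\RR$.

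Totaro proved that if $X$ is a compact complex manifold and $H^*(X;\ZZ)$ has no $2$-torsion, then $H^*(X^{[2]};\ZZ)$ has no $2$-torsion \cite[Theorem 2.2]{Totaro}. In that case $\beta_*(X^{[2]})$ is the dimension of the $\tau$-invariant part of
$$
H^*(Z;\QQ)=H^*(X;\QQ)^{\otimes2}\oplus H^*(X;\QQ)^{\oplus(n-1)}.
$$
Since $\tau$ has trace $\chi(X)$ on the first summand and is the identity on the second,
\begin{equation}\label{total}
\beta_*(X^{[2]})=\tfrac12\big(\beta_*^2+\chi(X)\big)+(n-1)\beta_*.
\end{equation}

\subsection{The real locus}

As in \cite[Section 3]{KR}, the closed $2n$-manifold $M=X^{[2]}(\RR)$ is the disjoint union of three parts:
\begin{itemize}
\item the open set $U=(X\setminus F)/c$ of pairs of conjugate non-real points;
\item the open set $B=F^{(2)}\setminus\Delta$ of pairs of distinct real points;
\item the closed set $S$ of non-reduced real subschemes.
\end{itemize}
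Near a point of $S$, in suitable local coordinates on $X$ compatible with $c$, the subschemes of length two are given by
$$
(z_1-a_1)^2=s,\qquad z_j=a_j+b_jz_1\quad(2\le j\le n).
$$
Real values of the $2n$ parameters form a chart of $M$, in which $U$, $S$ and $B$ are defined by $s<0$, $s=0$ and $s>0$. So $\overline U=U\cup S$ is a compact manifold with boundary $S$, and it is homotopy equivalent to its interior $U$. Moreover, $H^*(M,\overline U)=H^*_c(B)=H^*(F^{(2)},\Delta)$. The exact sequence of $(M,\overline U)$ therefore reads
\begin{equation}\label{les}
\cdots\to H^k(F^{(2)},\Delta)\to H^k(M)\to H^k(U)\to H^{k+1}(F^{(2)},\Delta)\to\cdots .
\end{equation}

The sets $U$ and $B$ are doubly covered by $X\setminus F$ and $(F\times F)\setminus\Delta$, and $S$ is a closed manifold of odd dimension. Adding Euler characteristics with compact supports, we get
\begin{equation}\label{chiM}
\chi(M)=\tfrac12\big(\chi(X)+\chi(F)^2\big)-\chi(F).
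\end{equation}

\section{Proof of Theorem \ref{converse}}

Let $G$ act by complex conjugation and suppose that $X^{[2]}$ is maximal. By (E2), every class on $X^{[2]}$ lifts, and we must prove the same for $X$.

Let $\omega$ generate $H^{2n}(X)$, and let $x\in H^k(X)$ with $k<2n$. The class
$$
\sigma^*(x\times\omega+\omega\times x)=(1+\tau^*)\,\sigma^*(x\times\omega)
$$
is represented by a $\tau$-invariant cocycle, in a triangulation of $Z$ lifted from $Z/\tau=X^{[2]}$. It therefore equals $q^*y$ for some $y\in H^*(X^{[2]})$. As $\sigma$ has degree one, $\sigma_*\sigma^*$ is the identity. Since $k<2n$, we get
$$
(\pr_1)_*\,\sigma_*\,q^*y=(\pr_1)_*(x\times\omega+\omega\times x)=x.
$$
The class $y$ lifts, so $x$ lifts by (E3).

It remains to lift $\omega$. Since $X$ is projective, $H^2(X)\neq0$, and by Poincar\'e duality $\omega$ is a product of classes of degrees $2$ and $2n-2$. Both degrees are less than $2n$ because $n\ge2$. So both factors lift, and so does $\omega$. \qed

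\section{Projective complete intersections}

In this section $X\subset\PP^N$ is any real nonsingular complete intersection of dimension $n\ge1$, and $G$ acts by complex conjugation.

\subsection{The secant map}

\begin{prop}\label{secant}
For $0\le k<n$, we have $\beta_k(U)=[k/2]+1$, and the restriction $H^k(M)\to H^k(U)$ is surjective.
\end{prop}

\begin{proof}
The inclusion $\iota:F\to X$ has real codimension $n$, and $H^*_G(X\setminus F)=H^*(U)$. So we have the Gysin sequence
$$
H^{k-n}_G(F)\xrightarrow{\iota_*}H^k_G(X)\to H^k(U)\to H^{k-n+1}_G(F)\xrightarrow{\iota_*}H^{k+1}_G(X).
$$
Conjugation acts by $-1$ on the normal bundle of $F$. Hence, for $\varphi\in H^0_G(F)$, the restriction of $\iota_*\varphi$ to a point $p\in F$ is $\varphi(p)u^n$, and $\iota_*$ is injective on $H^0_G(F)$. It follows that $H^k_G(X)\to H^k(U)$ is bijective for $k<n$. By \eqref{lef}, so is the restriction
\begin{equation}\label{iso}
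H^k_G(\PP^N)\to H^k(U).
\end{equation}
This gives $\beta_k(U)=[k/2]+1$.

Put $V=(\PP^N\setminus\PP^N(\RR))/c\supset U$. The map \eqref{iso} factors through $H^k(V)$, so $H^k(V)\to H^k(U)$ is onto. Let $\Gr$ be the Grassmannian of real lines in $\PP^N$. Sending $\{z,\bar z\}$ to the line through $z$ and $\bar z$ defines a fibre bundle $V\to\Gr$. Its fibre over $\ell$ is the open disc $(\ell\setminus\ell(\RR))/c$, so it is a homotopy equivalence. Thus $H^k(\Gr)\to H^k(U)$ is onto.

Finally, every subscheme of length two spans a line, and this defines a real morphism from $X^{[2]}$ to the Grassmann variety. So $U\to\Gr$ extends continuously to $M$, and the surjection $H^k(\Gr)\to H^k(U)$ factors through $H^k(M)$.
\end{proof}

\subsection{The Betti numbers of the real locus}

We compare the Poincar\'e polynomial $Q(t)$ of $M$ with
$$
T(t)=\frac{P(t)^2+P(t^2)}2+(t+t^2+\dots+t^{n-1})P(t).
$$
Write $D(t)=T(t)-Q(t)=\sum_{k=0}^{2n}D_kt^k$. Since $\chi(F)=0$ when $n$ is odd, we have $T(-1)=\frac12(\chi(F)^2+f_*)-\chi(F)$ for every $n$. So \eqref{chiM} gives
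\begin{equation}\label{minus}
D(-1)=\tfrac12\big(f_*-\chi(X)\big).
\end{equation}

\begin{prop}\label{betti}
The coefficients of $D$ are
$$
D_k=D_{2n-k}=\sum_{i=0}^{[k/2]}(f_i-1)\quad\text{for }0\le k<n,\qquad D_n=-\tfrac12\defi(X).
$$
\end{prop}

\begin{proof}
By Proposition \ref{secant} and \eqref{les}, $\beta_k(M)=[k/2]+1+\beta_k(F^{(2)},\Delta)$ for $k<n$. By Lemma \ref{sym}, this says that
$$
Q(t)\equiv\frac1{(1-t)(1-t^2)}+\frac{P(t)^2-P(t^2)}2+t\,\frac{P(t)-P(t^2)}{1-t}\pmod{t^n}.
$$
Subtracting from $T(t)$, we find
$$
D(t)\equiv\frac1{1-t}\left(P(t^2)-\frac1{1-t^2}\right)\pmod{t^n},
$$
which is the formula for $D_k$ with $k<n$. Poincar\'e duality for $F$ and $M$ gives $t^{2n}T(1/t)=T(t)$ and $t^{2n}Q(1/t)=Q(t)$, so $D_{2n-k}=D_k$.

As $D_{2j}=D_{2j+1}$ whenever $2j+1<n$, most terms of $D(-1)$ cancel in pairs. What remains is $D_n$ if $n$ is even, and
$$
2D_{n-1}-D_n=f_*-(n+1)-D_n
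$$
if $n$ is odd; here we used $f_i=f_{n-i}$. In both cases \eqref{minus} and \eqref{chiX} give $D_n=\frac12(f_*-\beta_*)$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{general}}

We have $\beta_*(M)=T(1)-D(1)$, where $T(1)=\frac12(f_*^2+f_*)+(n-1)f_*$. Subtracting this from \eqref{total} and using \eqref{minus}, we obtain
$$
\defi(X^{[2]})=\left(\frac{\beta_*+f_*}2+n-1\right)\defi(X)+D(1)-D(-1).
$$
The difference $D(1)-D(-1)$ is twice the sum of the $D_k$ with $k$ odd. By Proposition \ref{betti},
$$
D(1)-D(-1)=4\sum_{l=1}^{[n/2]}\sum_{i=0}^{l-1}(f_i-1)-\Big(n-2\Big[\frac n2\Big]\Big)\defi(X),
$$
the last term being the contribution of $D_n$ when $n$ is odd. This proves Theorem \ref{general}. Setting $\defi(X)=0$ gives Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{criterion}}

By Theorem \ref{converse} we may assume that $X$ is maximal. Then $\defi(X^{[2]})$ is a linear combination, with positive coefficients, of the numbers $f_i-1$ for $0\le i<[n/2]$. These numbers are non-negative by Lemma \ref{nonzero}, so $\defi(X^{[2]})=0$ exactly when they all vanish. \qed

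\begin{rmk}
Cubic surfaces provide a check of Theorem \ref{general} in the non-maximal case. Here $\beta_*=9$, and the five real types have
$$
(f_*,f_0)=(9,1),\ (7,1),\ (5,1),\ (3,1),\ (5,2).
$$
The theorem gives $\defi(X^{[2]})=0,\ 18,\ 32,\ 42,\ 36$. By the relation of Fu recorded in \cite[Section 1]{KR}, the number of non-real lines on $X$ is $\defi(X^{[2]})-3\defi(X)$. This leaves $27,\ 15,\ 7,\ 3,\ 3$ real lines, which are Schl\"afli's numbers.
\end{rmk}

\begin{thebibliography}{BFGK}

\bibitem[BFGK]{BFGK}
S.~Billi, L.~Fu, A.~Grossi, V.~Kharlamov,
\emph{On maximality of involutions of hyper-K\"ahler manifolds and punctual Hilbert schemes of surfaces},
arXiv:2509.17939.

\bibitem[Br]{Bredon}
G.~E.~Bredon,
\emph{Introduction to compact transformation groups},
Academic Press, 1972.

\bibitem[Fu]{Fu}
L.~Fu,
\emph{Maximal real varieties from moduli constructions},
arXiv:2303.03368.

\bibitem[KR1]{KR-surfaces}
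V.~Kharlamov, R.~R\u asdeaconu,
\emph{Unexpected loss of maximality: the case of Hilbert square of real surfaces},
arXiv:2303.02796.

\bibitem[KR2]{KR}
V.~Kharlamov, R.~R\u asdeaconu,
\emph{On the Smith-Thom deficiency of Hilbert squares},
arXiv:2310.19120.

\bibitem[KR3]{KR-eff}
V.~Kharlamov, R.~R\u asdeaconu,
\emph{Kalinin effectivity and wonderful compactifications},
arXiv:2603.10372.

\bibitem[KR4]{KR-bounds}
V.~Kharlamov, R.~R\u asdeaconu,
\emph{Lower bounds for the Smith--Thom deficiency of Hilbert squares},
arXiv:2608.12644.

\bibitem[Mi]{Milgram}
R.~J.~Milgram,
\emph{The homology of symmetric products},
Trans. Amer. Math. Soc. \textbf{138} (1969), 251--265.

\bibitem[SE]{SE}
N.~E.~Steenrod, D.~B.~A.~Epstein,
\emph{Cohomology operations},
Ann. of Math. Studies 50, Princeton University Press, 1962.

\bibitem[To]{Totaro}
B.~Totaro,
\emph{The integral cohomology of the Hilbert scheme of two points},
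Forum Math. Sigma \textbf{4} (2016), e8. Numbering as in arXiv:1506.00968.

\end{thebibliography}

\end{document}
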